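\documentclass[11pt,reqno]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\DeclareMathOperator{\dev}{dev}
\newcommand{\bt}{\bar\tau}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Hexagonal patterns and their breakdown\\ in a simplified model for block copolymers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the particle model for block copolymers of Bourne, Peletier and Roper, in which a $p$-Wasserstein cost competes with the sum $\sum_i m_i^\alpha$ over the masses of the particles. In the plane the model has $\alpha=1/2$. For $\alpha>0$, optimality of the hexagonal pattern was known only when $p=2$ and $\alpha\le0.583$.

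We prove optimality and stability of this pattern for $1\le p\le15$ and all $\alpha\le1$, where $\alpha=1$ stands for the Shannon entropy, and for $1\le p\le24$ and $\alpha\le1/2$. The case $p=2$ settles a conjecture of Bourne and Cristoferi.

We then show that the pattern is not optimal for the copolymer model when $p\ge58$, and we disprove a conjecture of Bouchitt\'e, Jimenez and Mahadevan in every dimension $d\ge2$. In the plane, the value of $\alpha$ at which optimality is lost is asymptotic to $p^{5/2}(3/4)^{p/2}/(3\sqrt{6\pi})$ as $p\to\infty$.
\end{abstract}

\section{Introduction}

A diblock copolymer melt with one short block can organise itself into parallel cylinders of the minority phase. A cross-section then shows equal dots on a triangular lattice. In this paper we ask when a simple variational model predicts this pattern. The answer depends on how fast the energy of the bond between the blocks grows with its length.

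\paragraph{The starting point: a particle model.}
Let $\Omega\subset\mathbb R^d$ have volume $1$, and let $p\in[1,\infty)$ and $\lambda>0$. Bourne, Peletier and Roper \cite{BPR} obtained the energy
\[
F_p(\nu)=\lambda\sum_i m_i^{\frac{d-1}{d}}+W_p(1,\nu),\qquad \nu=\sum_i m_i\delta_{x_i},\quad \sum_i m_i=|\Omega|,
\]
as the small volume fraction $\Gamma$-limit of a sharp-interface model. The sums are finite or countable, the points $x_i\in\overline\Omega$ are distinct, $m_i>0$, and
\[
W_p(1,\nu)=\inf\Big\{\sum_i\int_{U_i}|x-x_i|^p\,dx:\ \{U_i\}\text{ is a partition of }\Omega,\ |U_i|=m_i\Big\}.
\]
They showed for every $p$ that minimisers are centroidal $p$-power diagrams. For $p=d=2$ they computed hexagonal patterns, whose optimality was proved by Bourne, Peletier and Theil \cite{BPT}.

Unless stated otherwise we take $d=2$, and $\Omega$ is \emph{admissible}: it is either a convex polygon with at most six sides or a flat torus.

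\paragraph{The hexagonal inequality.}
For $|\Omega|=1$ define the effective number of particles by
\[
N_\alpha(\nu)=\Big(\sum_i m_i^\alpha\Big)^{\frac1{1-\alpha}}\quad(\alpha<1),\qquad N_1(\nu)=\exp\Big(-\sum_i m_i\log m_i\Big).
\]
It is non-increasing in $\alpha$, and it equals $N$ when there are $N$ equal masses. Let $c_p$ be the integral of $|x|^p$ over a regular hexagon of unit area centred at $0$. Optimality of the hexagonal pattern is expressed by the inequality
\begin{equation}\label{H}
W_p(1,\nu)\,N_\alpha(\nu)^{p/2}\ge c_p\qquad\text{for all }\nu.
\end{equation}
For $\alpha=0$ this is L.~Fejes T\'oth's theorem on sums of moments \cite{FT}. For $\alpha=1/2$ it is equivalent to the bound, for all $\lambda>0$,
\[
F_p(\nu)\ge e_p(\lambda):=\min_{N>0}\big(\lambda N^{1/2}+c_pN^{-p/2}\big)=\frac{p+1}{p}\,(p\,c_p\lambda^p)^{\frac1{p+1}}.
\]

Let $C_{p,d}(\alpha)$ be the infimum of $W_pN_\alpha^{p/d}$ on the unit cube. Tiling the cube with small copies of $\nu$ does not increase this product. Hence $C_{p,d}(\alpha)$ is also the asymptotic constant of Bouchitt\'e, Jimenez and Mahadevan \cite{BJM}, which governs the corresponding problem for non-uniform densities. They conjectured that it does not depend on $\alpha$ \cite[Section 3.6(ii)]{BJM}. In the plane $C_{p,2}(\alpha)=c_p$ for $\alpha\le0$, so by monotonicity there is a threshold
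\[
\alpha_c(p)=\sup\{\alpha\le1: C_{p,2}(\alpha)=c_p\}\in[0,1].
\]
The conjecture says that $\alpha_c(p)=1$ for every $p$.

\paragraph{The new results.}
\begin{itemize}
\item \emph{Crystallisation} (Theorem \ref{Main}). Inequality \eqref{H} holds for $1\le p\le15$, $\alpha\le1$, and for $1\le p\le24$, $\alpha\le1/2$, together with a stability estimate. In particular minimisers of $F_p$ become hexagonal as $\lambda\to0$ for every $p\in[1,24]$.
\item \emph{Breakdown} (Theorem \ref{Break} and Proposition \ref{AllDim}). We have $\alpha_c(p)<1$ for $p\ge51$ and $\alpha_c(p)<1/2$ for $p\ge58$. In the latter range a pattern with three particle sizes has lower energy $F_p$ than any pattern with equal masses, once $\lambda$ is small. The conjecture of \cite{BJM} fails in every dimension $d\ge2$.
\item \emph{The sharp threshold} (Theorem \ref{Sharp}). As $p\to\infty$,
\[
\alpha_c(p)\sim\frac{p^{5/2}}{3\sqrt{6\pi}}\Big(\frac34\Big)^{p/2}.
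\]
\end{itemize}
We do not decide whether minimisers of $F_p$ are hexagonal for $24<p<58$.

\paragraph{Related work.}
The closest result is that of Bourne and Cristoferi \cite{BC}, who extended \cite{BPT} to $p=2$, $\alpha\le0.583$. They conjectured the same for all $\alpha<1$ and proved it under an additional assumption on minimisers. Both papers apply Euler's formula to the transport regions, which are convex polygons when $p=2$ but not in general otherwise. Our case $p=2$, $\alpha=1$ identifies the planar constant of high-rate entropy-constrained quantization \cite{GLL} with that of the hexagon, as predicted by Gersho's conjecture \cite{Gersho}. We know of no earlier proof of this.

We avoid the transport regions altogether. Each sublevel set of the dual potential is a union of discs, and we estimate its area with its own power diagram. Several ingredients are known. The dual weights are, up to sign and a constant, those of the Euler-Lagrange equations in \cite{BPR}. Lemma \ref{Poly} is a form of the moment lemma of \cite{FT}; for earlier stability results see \cite{GFT}. Trading the number of sides against Euler's formula is the method of \cite{FT,Gruber,BPT}. Bounds for unequal discs go back to L.~Fejes T\'oth and Moln\'ar \cite{FTM}, and the use of power diagrams for them is classical. Multipliers that depend on a radius were used recently by Chen and Xie \cite{CX} for a location-routing problem.

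\paragraph{Outline of the paper.}
In Section \ref{S2} we rescale and dualise the energy. Section \ref{S3} bounds the area of a union of discs, and Section \ref{S4} deduces crystallisation. The counterexamples are in Section \ref{S5} and the asymptotics of $\alpha_c$ in Section \ref{S6}. Section \ref{S7} describes what remains open.

\section{Rescaling and Duality}\label{S2}

From now on $0<\alpha\le1$; for $\alpha\le0$, \eqref{H} follows by monotonicity. Let $H$ be a regular hexagon with centre $0$ and inradius $1$. Its area is $a=2\sqrt3$. For $\theta\in[0,1]$ put
\[
\varrho(\theta)=(1+\theta^2/3)^{1/2},\qquad \tau(\theta)=\varrho(\theta)^p.
\]
Thus $\varrho(\theta)$ is the distance from $0$ to the point of $\partial H$ lying a fraction $\theta$ of the way from the midpoint of a side to a vertex. We also write
\[
s=\frac2p,\qquad q=1+s,\qquad T=\tau(1)=\Big(\frac43\Big)^{p/2},\qquad \bt=\int_0^1\tau\,d\theta,\qquad \ell=\frac{\bt}{q}.
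\]
Integration along rays gives $\int_H|x|^p\,dx=as\ell$, that is, $a^{p/2}c_p=s\ell$. Let
\[
h(\mu)=\frac{\mu^\alpha-\alpha\mu}{1-\alpha}\quad(\alpha<1),\qquad h(\mu)=\mu-\mu\log\mu\quad(\alpha=1).
\]
This function is strictly concave, vanishes at $0$, has maximum $h(1)=1$, and is non-increasing in $\alpha$. On a domain of arbitrary area define
\[
E(\nu)=W_p(1,\nu)+a\ell\sum_i h(m_i/a).
\]
The tiling by copies of $H$ has energy $s\ell+\ell=\bt$ per unit area.

\begin{Lemma}[Equivalent forms of the problem]\label{Scale}
Let $|\Omega|=1$ and let $\nu_R=\sum_i R^2m_i\delta_{Rx_i}$ be the dilation of $\nu$ to $R\Omega$.
\begin{enumerate}
\item[(i)] $\nu$ satisfies the inequality in \eqref{H} if and only if $E(\nu_R)\ge\bt R^2$ for all $R>0$.
\item[(ii)] If $\alpha=1/2$ and $\lambda R^{p+1}=2\ell\sqrt a$, then $e_p(\lambda)=(\bt+\ell)R^{-p}$ and
\[
F_p(\nu)-e_p(\lambda)=R^{-p-2}\big(E(\nu_R)-\bt R^2\big).
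\]
\item[(iii)] If a periodic pattern with bounded cells has energy $e$ per unit area, then $\inf E\le eR^2+O(R)$ on $R\Omega$ as $R\to\infty$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $Q=W_p(1,\nu)N_\alpha(\nu)^{p/2}/c_p$ and $y=R^2/(aN_\alpha(\nu))$. Then
\[
R^{-2}E(\nu_R)=\ell\big(sQy^{1/s}+h(y)/y\big).
\]
Since $(h(y)/y)'=-y^{\alpha-2}$, for $Q=1$ the right-hand side has minimum $\bt$, attained at $y=1$. This gives (i). Part (ii) follows by substituting $h(\mu)=2\sqrt\mu-\mu$. For (iii), restrict the pattern to $R\Omega$ (to a fundamental parallelogram if $\Omega$ is a torus) and project the atoms onto this set. Only $O(R)$ cells are affected, and merging coincident atoms does not increase $E$.
\end{proof}

Define the convex decreasing function
\[
g(w)=a\ell\Big(1+\frac{1-\alpha}{\alpha\ell}\,w\Big)^{-\frac{\alpha}{1-\alpha}}\quad\text{for } w>-\frac{\alpha\ell}{1-\alpha},
\]
with $g(w)=a\ell e^{-w/\ell}$ on $\mathbb R$ if $\alpha=1$. Direct computation gives
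\begin{gather}
a\ell\,h(m/a)=\min_w\big(wm+g(w)\big),\label{Leg}\\
g(0)=a\ell,\qquad g'(0)=-a,\qquad g''(0)=\frac a{\alpha\ell},\qquad -\frac{g(w)}{g'(w)}=\ell+\frac{1-\alpha}{\alpha}\,w.\label{gprop}
\end{gather}
The minimum in \eqref{Leg} is attained at $w=\ell h'(m/a)$, where $g(w)=a\ell(m/a)^\alpha$. Write $w_i=\ell h'(m_i/a)$ and $f_i(x)=|x-x_i|^p$. For an optimal partition $\{U_i\}$ we obtain
\begin{equation}\label{Dual}
E(\nu)=\sum_i\int_{U_i}(f_i+w_i)\,dx+\sum_i g(w_i).
\end{equation}
Since $h'(\mu)\to\infty$ as $\mu\to0$, only finitely many $w_i$ lie below any given level.

\section{The Area of a Union of Discs}\label{S3}

Fix $\theta\in(0,1)$ and define
\[
B(\beta)=\beta-\arctan(\theta\tan\beta),\qquad b_n=nB(\pi/n),\qquad b=b_6,\qquad k=\partial_nb_n\big|_{n=6}.
\]
The function $B$ is strictly concave on $[0,\pi/2)$ because
\begin{equation}\label{Bpp}
-B''(\beta)=\frac{\theta(1-\theta^2)\sin2\beta}{\big(1-(1-\theta^2)\sin^2\beta\big)^2}.
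\end{equation}
We will also use
\begin{equation}\label{bint}
b_n=\int_\theta^1\frac{n\tan(\pi/n)}{1+y^2\tan^2(\pi/n)}\,dy,\qquad\text{so that}\qquad b=a\int_\theta^1\varrho(y)^{-2}\,dy.
\end{equation}
In this section $c$ and $C$ denote positive absolute constants.

\begin{Lemma}[One polygon and one disc]\label{Poly}
If $P$ is a convex $n$-gon and $D$ is a disc with centre $x_0$ and radius $r$, then
\[
\delta:=\theta|P|+r^2b_n-|P\cap D|\ge0.
\]
If $n=6$, $\theta\in[\frac14,\frac34]$ and $\delta\le cr^2$, then $P$ is within Hausdorff distance $C\sqrt\delta$ of a regular hexagon with centre $x_0$ and inradius $r/\varrho(\theta)$.
\end{Lemma}

\begin{proof}
Take $r=1$ and suppose first that $x_0$ is interior to $P$. Cut $P$ into $n$ triangles with apex $x_0$. Let $\Delta$ be one of them, with apex angle $2\beta$. In polar coordinates measured from the bisector, its base is
\[
\rho(\varphi)=\frac{L\cos\omega}{\cos(\varphi-\omega)},\quad|\varphi|\le\beta,\qquad\text{where } L>0,\ |\tan\omega|<\cot\beta.
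\]
Shrink the base by the factor $\theta$ about the point $\varphi=0$. The new segment spans a triangle of area $\theta|\Delta|$ and occupies an interval of angles $J=[-\varphi_-,\varphi_+]$. Therefore
\begin{equation}\label{tri}
|\Delta\cap D|-\theta|\Delta|=\beta-\frac{|J|}2-\frac12\int_J(\rho^2-1)_+\,d\varphi-\frac12\int_{[-\beta,\beta]\setminus J}(1-\rho^2)_+\,d\varphi.
\end{equation}
Along the base, $\cot\varphi+\tan\omega$ is inversely proportional to the signed distance from the bisector. Hence
\[
\cot\varphi_\pm=\theta^{-1}\cot\beta\pm(\theta^{-1}-1)\tan\omega\ \ge\cot\beta>0.
\]
Convexity of $\operatorname{arccot}$ on $(0,\infty)$ gives $|J|\ge2\arctan(\theta\tan\beta)$, so \eqref{tri} is at most $B(\beta)$. The $n$ angles $\beta$ add up to $\pi$, and Jensen's inequality yields $\delta\ge0$.

For the second statement, note that the loss in each step above is at most $\delta$. By \eqref{Bpp}, Jensen's inequality forces $|\beta-\pi/6|\le C\sqrt\delta$ in every triangle. The numbers $\cot\varphi_\pm$ then lie in a fixed interval on which $\operatorname{arccot}$ is uniformly convex, so $|\omega|\le C\sqrt\delta$. Consequently $\varphi_+=\arctan(\theta/\sqrt3)+O(\sqrt\delta)$ stays away from $0$ and $\beta$, and $\log\rho$ has bounded derivative. The two integrals in \eqref{tri} now give $|\rho(\varphi_+)-1|\le C\sqrt\delta$. Thus $L=1/\varrho(\theta)+O(\sqrt\delta)$, and each triangle is $C\sqrt\delta$-close to an equilateral triangle of height $1/\varrho(\theta)$.

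If $x_0$ is not interior, move it to the nearest point of $P$, which does not increase $\delta$, and approximate by interior points. This proves $\delta\ge0$. It also shows that the hypotheses of the second statement cannot hold in this case, once $c$ is small enough.
\end{proof}

\begin{Lemma}[Dependence on the number of sides]\label{Sides}
We have $0<6k\le\frac25b$, and $b_n\le b+6k(1-6/n)$ for all $n\ge3$.
\end{Lemma}

\begin{proof}
By strict concavity, $k=B(\frac\pi6)-\frac\pi6B'(\frac\pi6)>0$. Applying $n\partial_n\log$ to the first integrand in \eqref{bint} at $n=6$ gives
\[
1-\frac{2\pi}{3\sqrt3}\cdot\frac{3-y^2}{3+y^2}\le1-\frac{\pi}{3\sqrt3}<\frac25,
\]
so $6k\le\frac25b$.

Let $Q$ be the quadratic polynomial that vanishes at $0$ and is tangent to $B$ at $\pi/6$. By Rolle's theorem, $(Q-B)''$ vanishes at some $\beta_0\in(0,\pi/6)$. The function \eqref{Bpp} increases on $[0,\pi/6]$, and on $[\pi/6,\pi/3]$ it is at least its value at $\pi/6$. So $Q-B$ is convex on $[\beta_0,\pi/3]$, where it has a double zero, and concave on $[0,\beta_0]$. Hence $B\le Q$ on $[0,\pi/3]$. Finally, $nQ(\pi/n)=b+6k(1-6/n)$.
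\end{proof}

For a hexagon $P$, let $\dev(P,x_0)$ be the smaller of $1$ and the least Hausdorff distance from $P$ to a copy of $H$ centred at $x_0$. Put $\dev(P,x_0)=1$ for any other polygon and for the empty set.

\begin{Proposition}[Unequal discs]\label{Discs}
Let $\Omega$ be admissible, let $r_0>0$, and put $\Psi(r)=b\,(r_0^3+2r^3)/(3r_0)$. For finitely many discs $D_i$ with distinct centres $x_i$ and radii $r_i$,
\[
S:=\theta|\Omega|+\sum_i\Psi(r_i)-\Big|\Omega\cap\bigcup_iD_i\Big|\ge0.
\]
Let $P_i$ be the power cells of the discs in $\Omega$. If $\theta\in[\frac14,\frac34]$ and $r_0=\varrho(\theta)$, then
\begin{equation}\label{DiscStab}
\sum_{i:\,|r_i-r_0|\le c}(1+|P_i|)\dev(P_i,x_i)^2\le CS+C\sum_{i:\,|r_i-r_0|\le c}|r_i-r_0|^2.
\end{equation}
\end{Proposition}

\begin{proof}
The cell $P_i$ consists of the points of $\Omega$ at which $|x-x_j|^2-r_j^2$ is smallest for $j=i$. On a torus we lift the discs periodically to the plane and keep one cell from each orbit. Cells without interior are regarded as empty. The others are convex polygons, and by Euler's formula their numbers of sides $n_i$ have average at most $6$ (see \cite{FT,BPT}). A point of $P_i$ that lies in some disc lies in $D_i$. Hence $S\ge\sum_i\delta_i$, where $\delta_i=\Psi(r_i)$ for an empty cell and otherwise
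\[
\delta_i=\big[\theta|P_i|+r_i^2b_{n_i}-|P_i\cap D_i|\big]+\big[\Psi(r_i)+kr_0^2(n_i-6)-r_i^2b_{n_i}\big].
\]
The first bracket is non-negative by Lemma \ref{Poly}. Put $z=r_i/r_0$ and $v=n_i/6\ge\frac12$. By Lemma \ref{Sides} the second bracket is at least $r_0^2$ times
\begin{equation}\label{br}
\frac b3(1-z)^2(1+2z)-6k\Big(1+z^2-v-\frac{z^2}v\Big).
\end{equation}
If $z\ge\frac1{10}$, the last parenthesis is at most $(1-z)^2$, while $\frac13(1+2z)\ge\frac25$. If $z\le\frac1{10}$, it is at most $0.51$, while $\frac13(1-z)^2\ge0.27$. Since $6k\le\frac25b$, \eqref{br} is non-negative in both cases. Thus $S\ge0$.

Now let $\theta\in[\frac14,\frac34]$, $r_0=\varrho(\theta)$ and $|r_i-r_0|\le c$. If $n_i\ne6$, then \eqref{br} is at least $6k(v-1)(v-z^2)/v$, which is bounded below by a positive constant. So is $\delta_i$ for an empty cell. If $n_i=6$, Lemma \ref{Poly} applies. In every case $\dev(P_i,x_i)^2\le C(\delta_i+|r_i-r_0|^2)$. Also $\delta_i\ge|P_i|/4-C$, which allows us to insert the factor $1+|P_i|$.
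\end{proof}

\section{Crystallisation for Moderate Exponents}\label{S4}

\begin{Theorem}[Optimality and stability of the hexagonal pattern]\label{Main}
Let $\Omega$ be admissible, of any area. Suppose that
\[
1\le p\le15,\ \ 0<\alpha\le1,\qquad\text{or}\qquad 1\le p\le24,\ \ 0<\alpha\le\tfrac12.
\]
Then $E(\nu)\ge\bt|\Omega|$ for every $\nu$, and so \eqref{H} holds. Moreover, there are convex polygons $P_i$ in $\Omega$ with disjoint interiors, some possibly empty, such that
\begin{equation}\label{Stab}
\sum_i m_i\min\big\{1,(m_i-a)^2+\dev(P_i,x_i)^2\big\}\le C(p)\big(E(\nu)-\bt|\Omega|\big).
\end{equation}
In particular, $E(\nu)=\bt|\Omega|$ only if all masses equal $a$ and $\Omega$ is tiled by copies of $H$ centred at the $x_i$.
\end{Theorem}

\begin{proof}
Since $E$ is non-increasing in $\alpha$, it suffices to treat $\alpha=1$, $p\le15$ and $\alpha=\frac12$, $p\le24$. Constants may depend on $p$.

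\emph{Step 1: Sublevel sets.} Put $u=\min\{T,\min_i(f_i+w_i)\}$. For $t<T$, the set $\{u<t\}$ is the union of the discs with centres $x_i$ and radii $(t-w_i)^{1/p}$, taken over those $i$ with $w_i<t$.

Let $\theta(t)$ be the inverse of $\tau$ on $(1,T)$, and let $\theta(t)=0$ for $t\le1$. Define
\[
b(t)=a\int_{\theta(t)}^1\tau(y)^{-s}\,dy,\qquad
\psi(t,w)=\begin{cases}(t-w)^s,&t\le1,\\[2pt] \dfrac1q\,t^s+\dfrac sq\,\dfrac{(t-w)^q}t,&t>1.\end{cases}
\]
We claim that
\begin{equation}\label{level}
S(t):=\theta(t)|\Omega|+b(t)\sum_{w_i<t}\psi(t,w_i)-|\{u<t\}|\ge0.
\end{equation}
For $t\le1$ we have $b(t)=\pi$, and \eqref{level} is subadditivity of area. For $t>1$, apply Proposition \ref{Discs} with $\theta=\theta(t)$ and $r_0=t^{1/p}=\varrho(\theta)$. Since $(z^j-1)/j$ is non-decreasing in $j$ and $p+2\ge3$,
\[
\tfrac13+\tfrac23z^3\le\tfrac1q+\tfrac sq\,z^{p+2}\qquad(z\ge0).
\]
Hence $\Psi((t-w)^{1/p})\le b(t)\psi(t,w)$, so $S(t)$ is at least the quantity $S$ of Proposition \ref{Discs}.

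Now $\int_\Omega u=T|\Omega|-\int_{-\infty}^T|\{u<t\}|\,dt$ and $T-\int_1^T\theta(t)\,dt=\bt$. Therefore
\begin{equation}\label{intu}
\int_\Omega u\,dx=\bt|\Omega|-\sum_iG(w_i)+\int_{-\infty}^TS(t)\,dt,
\end{equation}
where $G(w)=\int_w^Tb(t)\psi(t,w)\,dt$ for $w<T$, and $G(w)=0$ otherwise.

\emph{Step 2: The contribution of one particle.} For $t\ge\max(1,w)$ put
\[
A(t)=(1-w)_+^q+t-\max(1,w).
\]
Then $t(1-w/t)^q\le A(t)$. This is clear if $w\ge1$. If $w\le1$, it follows from subadditivity of the convex, $1$-homogeneous function $(t,w)\mapsto t(1-w/t)^q$, applied to $(t,w)=(1,w)+(t-1,0)$.

Consequently $\psi(t,w)\le\frac1q(t^sA(t))'$ for $t>\max(1,w)$. Integrating gives $\int_w^t\psi(t',w)\,dt'\le\frac1q\,t^sA(t)$, since there is equality at $t=\max(1,w)$. Inserting the definition of $b(t)$ and using Fubini's theorem, we get
\begin{equation}\label{Gam}
G(w)\le\Gamma(w):=\frac aq\Big[(1-w)_+^q+\int_0^1\big(\tau(y)-\max(1,w)\big)_+\,dy\Big].
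\end{equation}
Combining \eqref{Dual}, \eqref{intu} and \eqref{Gam} gives
\begin{equation}\label{three}
E(\nu)-\bt|\Omega|\ge\sum_i\int_{U_i}(f_i+w_i-T)_+\,dx+\sum_i(g-\Gamma)(w_i)+\int_{-\infty}^TS(t)\,dt.
\end{equation}
Lemmas \ref{Crit} and \ref{Check} below show that $g-\Gamma$ is positive except for a non-degenerate zero at $w=0$. This proves $E(\nu)\ge\bt|\Omega|$.

\emph{Step 3: Stability.} Let $X=E(\nu)-\bt|\Omega|$. If $m_i$ is small, then $w_i\ge T$ and $(g-\Gamma)(w_i)=a\ell(m_i/a)^\alpha\ge\ell m_i$. For $m_i$ in a compact subset of $(0,\infty)$ we have $(g-\Gamma)(w_i)\ge c(m_i-a)^2$. If $m_i$ is large, then $w_i\ge-\ell\log(m_i/a)$, and $f_i\ge(m_i/2\pi)^{p/2}$ on at least half of $U_i$. In that case the $i$-th integral in \eqref{three} is at least $m_i/2$. Hence
\[
\sum_im_i\min\{1,(m_i-a)^2\}\le CX.
\]
By \eqref{three} there is a level $t$ with $\theta(t)\in[\frac14,\frac34]$ and $S(t)\le CX$. Let $P_i$ be the power cells at this level, with $P_i=\emptyset$ if $w_i\ge t$. For $m_i$ near $a$ the radii satisfy $|r_i-r_0|\le C|m_i-a|$. Thus \eqref{DiscStab} gives \eqref{Stab}.
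\end{proof}

\begin{Lemma}[A criterion in one variable]\label{Crit}
Suppose that
\begin{align}
\Gamma(1)&<g(1),\label{ca}\\
\frac1{1-\theta}\int_\theta^1\tau\,dy&\le\ell+\frac{\tau(\theta)}\alpha\qquad\text{for all }\theta\in[0,1).\label{cb}
\end{align}
Then $(g-\Gamma)(0)=0$, $(g-\Gamma)''(0)>0$, and $g(w)>\Gamma(w)$ for $w\ne0$.
\end{Lemma}

\begin{proof}
We have $\Gamma(0)=a\ell=g(0)$, and $\Gamma'(w)=-a(1-w)^s$ for $w<1$. On this range $\chi=\log(\Gamma'/g')$ is concave, $\chi(0)=0$, and $(g-\Gamma)'=|g'|(e^\chi-1)$. By \eqref{ca}, $\chi$ is positive somewhere in $(0,1)$. So $\chi'(0)>0$, $\chi<0$ for $w<0$, and $\chi$ changes sign exactly once in $(0,1)$. Thus $g-\Gamma$ decreases for $w<0$, and on $(0,1)$ it first increases and then decreases. By \eqref{ca} it is positive for all $w\le1$, $w\ne0$.

For $w=\tau(\theta)\in(1,T)$, \eqref{cb} and \eqref{gprop} give
\[
-\frac{\Gamma(w)}{\Gamma'(w)}=\frac1{1-\theta}\int_\theta^1\tau\,dy-w\le-\frac{g(w)}{g'(w)}.
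\]
Hence $\Gamma/g$ is non-increasing on $[1,T]$. Finally, $\Gamma=0$ on $[T,\infty)$.
\end{proof}

\begin{Lemma}[Verification of the criterion]\label{Check}
Conditions \eqref{ca} and \eqref{cb} hold for $\alpha=1$, $1\le p\le15$, and for $\alpha=\frac12$, $1\le p\le24$.
\end{Lemma}

\begin{proof}
All integrals below can be evaluated from
\[
(p+1)\int_0^\theta\varrho^p=\theta\varrho(\theta)^p+p\int_0^\theta\varrho^{p-2},\qquad \int_0^\theta\varrho^{-1}=\sqrt3\operatorname{arsinh}\frac\theta{\sqrt3}.
\]

\emph{Condition \eqref{ca}.} The function $p\mapsto\bt$ is convex. Its values at $p=0,2,15,24$ are $1$, $10/9$, $2.695\ldots$ and $6.066\ldots$\,. For $\alpha=\frac12$, \eqref{ca} reads $\bt<1+p/2$, which therefore holds for $p\le24$.

For $\alpha=1$ it reads $\Theta(1/(\bt-1))>1+2/p$, where
\[
\Theta(x)=\Big(1+\frac1x\Big)\log(1+x)=\int_0^1\frac{1+x}{1+tx}\,dt
\]
is increasing and concave, with $\Theta(0)=1$. For $1\le p\le2$ we have $\bt-1\le p/18$, and $\Theta(18/p)>1+2/p$ because $\Theta(18)>3$. For $2\le p\le15$ we have $\bt-1\le p/8$, and $\Theta(8/p)>1+2/p$ because $\Theta(4)=\frac54\log5>2$.

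\emph{Condition \eqref{cb}: reduction to the largest $p$.} Put $\xi(y)=\varrho(y)/\varrho(\theta)$. The right-hand side of \eqref{cb} minus the left-hand side, divided by $p\,\tau(\theta)$, equals
\[
\frac{1-\alpha}{\alpha p}+\int_0^\theta\frac{\xi^p}{p+2}\,dy+\int_\theta^1\bigg[\frac{\xi^{-2}}{p+2}-\int_1^{\xi}z^{p-1}\Big(\frac1{1-\theta}-\frac{z^2}{\xi^2}\Big)dz\bigg]dy.
\]
Since $\xi\le1$ on $[0,\theta]$ and $\xi\ge1$ on $[\theta,1]$, each term is non-increasing in $p$. So only $(p,\alpha)=(15,1)$ and $(24,\frac12)$ need to be checked.

\emph{The two remaining cases.} We must show that
\[
\zeta(\theta)=(1-\theta)\big(\ell+\tau(\theta)/\alpha\big)-\int_\theta^1\tau\,dy
\]
is non-negative on $[0,1]$. The sign of $\zeta''$ is that of
\[
(1-\theta)\big(3+(p-1)\theta^2\big)-(2-\alpha)\theta(3+\theta^2).
\]
In our two cases this is $3-6\theta+14\theta^2-15\theta^3$ and $3-\frac{15}2\theta+23\theta^2-\frac{49}2\theta^3$. Both cubics are decreasing, as their derivatives have negative discriminant. So $\zeta'$ first increases and then decreases. To three decimal places we have the following values.
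\[
\begin{array}{c|cc|cc|ccc}
(p,\alpha)&\theta_1&\theta_2&\ell&\int_{\theta_1}^1\tau&\zeta(\theta_1)&\zeta'(\theta_1)&\zeta'(\theta_2)\\ \hline
(15,1)&0.55&0.60&2.378&1.975&0.020&-0.067&0.129\\
(24,1/2)&0.42&0.45&5.599&5.525&0.025&-0.277&0.334
\end{array}
\]
It follows that $\zeta$ decreases on $[0,\theta_1]$, and that on $[\theta_1,\theta_2]$
\[
\zeta\ge\zeta(\theta_1)+(\theta_2-\theta_1)\zeta'(\theta_1)>0.015.
\]
On $[\theta_2,1]$, $\zeta'$ changes sign at most once, from positive to negative, and $\zeta(1)=0$. Hence $\zeta\ge0$.
\end{proof}

The theorem and Lemma \ref{Scale}(ii),(iii) give the following statement for the copolymer model.

\begin{Corollary}[Minimisers of $F_p$ are hexagonal]
Let $\Omega$ be admissible with $|\Omega|=1$, let $1\le p\le24$, and let $\lambda\le1$. Then, with $C=C(p,\Omega)$,
\[
e_p(\lambda)\le\min F_p\le\big(1+C\lambda^{\frac1{p+1}}\big)e_p(\lambda).
\]
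Dilate a minimiser as in Lemma \ref{Scale}(ii), and let $0<\eta<1$. All but a fraction $C\eta^{-2}\lambda^{1/(p+1)}$ of its mass is carried by atoms with $|m_i-a|\le\eta$ and $\dev(P_i,x_i)\le\eta$.
\end{Corollary}

\begin{Remark}[Every $p$ has a hexagonal regime]
For any $p\ge1$, condition \eqref{cb} holds when $\alpha\le1/T$. Condition \eqref{ca} holds for small $\alpha$, since $g(1)\to a\ell>\Gamma(1)$ as $\alpha\to0$. Steps 1 and 2 above then show that $\alpha_c(p)>0$.
\end{Remark}

\section{Breakdown of the Hexagonal Pattern}\label{S5}

For large $p$ the transport cost is concentrated near the corners of the hexagons. Mass can then be moved almost freely across the middle of a side, and the concave term rewards unequal masses. To measure this effect, define
\[
\kappa=\int_{-1/\sqrt3}^{1/\sqrt3}\frac{dy}{2p\,(1+y^2)^{p/2-1}},\qquad
\alpha_*(p)=\frac a{9\kappa\ell}=\frac{2(p+2)}{3\int_0^1\varrho^p\,d\theta\,\int_0^1\varrho^{2-p}\,d\theta}.
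\]

\begin{Theorem}[Three sizes are better than one]\label{Break}
If $\alpha_*(p)<\alpha\le1$, then \eqref{H} fails on every admissible $\Omega$ of area $1$. In particular $\alpha_c(p)\le\alpha_*(p)$. We have $\alpha_*(p)<1$ for $p\ge51$ and $\alpha_*(p)<\frac12$ for $p\ge58$. For $p\ge58$,
\[
\limsup_{\lambda\to0}\frac{\min F_p}{e_p(\lambda)}<1,
\]
and for small $\lambda$ no measure with equal masses minimises $F_p$.
\end{Theorem}

\begin{proof}
Let $x_i$ be the centres of the tiling by copies of $H$. Colour the tiles with three colours so that adjacent tiles differ. Give the colours the weights $w_i=\sigma,0,-\sigma$, where $\sigma>0$ is small. Let $U_i$ be the set on which $f_i+w_i$ attains $u=\min_j(f_j+w_j)$, and put $m_i=|U_i|$. By \eqref{Leg}, the energy per period of three tiles is at most
\[
\int u\,dx+g(\sigma)+g(0)+g(-\sigma).
\]

For adjacent tiles $i,j$, let $\Delta_{ij}$ be the triangle spanned by $x_i$ and their common side. On $\Delta_{ij}$,
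\[
u\le f_i+w_i-\big(w_i-w_j-(f_j-f_i)\big)_+.
\]
The function $f_j-f_i$ is positive on $\Delta_{ij}$ except on the common side. There it vanishes, with normal derivative $2p(1+y^2)^{p/2-1}$ at distance $y$ from the midpoint. So the last term has integral $\frac\kappa2(w_i-w_j)_+^2+o(\sigma^2)$.

A period contains three sides for each pair of colours, so these integrals add up to $\frac\kappa2\cdot3(1+1+4)\sigma^2+o(\sigma^2)$. By \eqref{gprop}, the energy per period is at most
\[
3a\bt+\Big(\frac a{\alpha\ell}-9\kappa\Big)\sigma^2+o(\sigma^2).
\]
This is less than $3a\bt$ if $\alpha>\alpha_*(p)$ and $\sigma$ is small. Lemma \ref{Scale} now gives the failure of \eqref{H} and, when $\alpha_*(p)<\frac12$, the bound on $\min F_p$. A measure with equal masses has $N_{1/2}=N_0$, so it satisfies $F_p\ge e_p(\lambda)$ by Fejes T\'oth's theorem.

It remains to estimate $\alpha_*$. The function $\log\tau$ is convex on $[0,1]$ with slope $p/4$ at $1$, and $\varrho^2\le e^{\theta^2/3}$. Hence, for $p>2$,
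\[
\int_0^1\varrho^p\ge\frac{4T}p\big(1-e^{-p/4}\big),\qquad
\int_0^1\varrho^{2-p}\ge\frac12\sqrt{\frac{6\pi}{p-2}}\,\big(1-e^{-(p-2)/6}\big).
\]
Since $3\sqrt{6\pi}>13.02$, for $p\ge50$ this yields
\[
\alpha_*(p)\le\tfrac1{13}\,p(p+2)\sqrt{p-2}\,(3/4)^{p/2}.
\]
The right-hand side is decreasing in this range. It is below $0.95$ at $p=51$ and below $0.48$ at $p=58$.
\end{proof}

In higher dimensions the optimal pattern for $\alpha=0$ is unknown, but a comparison with coverings still gives a counterexample.

\begin{Proposition}[Failure in every dimension]\label{AllDim}
Let $d\ge2$ and $0<\alpha\le1$. Then $C_{p,d}(\alpha)<C_{p,d}(0)$ for all sufficiently large $p$.
\end{Proposition}

\begin{proof}
Let $\omega_d$ be the volume of the unit ball. Let $\vartheta$ be the infimum of $N\omega_dr^d$ over coverings of the unit cube by $N$ balls of radius $r$. The density of a covering of $\mathbb R^d$ by equal balls is bounded away from $1$ \cite{CFR}, so $\vartheta>1$.

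Let $\nu$ have $N$ atoms, write $W_p(1,\nu)=\rho^p$, and let $0<\eps<1$. The points of the cube farther than $(1+\eps)\rho$ from all atoms have volume at most $(1+\eps)^{-p}$. Take a maximal $2\eps\rho$-separated set among the points farther than $(1+2\eps)\rho$ from all atoms. By comparing volumes, it has at most $C(1+\eps)^{-p}(\eps\rho)^{-d}$ elements. Together with the atoms, it gives a covering of radius $(1+2\eps)\rho$. Thus
\[
\omega_d(1+2\eps)^d\big(N\rho^d+C\eps^{-d}(1+\eps)^{-p}\big)\ge\vartheta,
\]
and so $\liminf_{p\to\infty}\omega_dC_{p,d}(0)^{d/p}\ge\vartheta$.

Next take a covering with centres in the cube and $\vartheta'=N\omega_dr^d\le2\vartheta$. By tiling we may assume that $r$ is small. A maximal disjoint family of those balls that lie inside the cube has volume at least $3^{-d}/2$. Assign these balls to their centres, and every other point to its nearest centre. The resulting $\nu$ has $W_p(1,\nu)\le r^p$, and at least $3^{-d}N/(4\vartheta)$ of its masses satisfy $Nm_i=\vartheta'$. Since $h\le1$ and $h(\vartheta')\le h(\vartheta)<1$, the number $y=N/N_\alpha(\nu)$ satisfies
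\[
\frac{h(y)}y=\frac1N\sum_{i=1}^Nh(Nm_i)\le1-c.
\]
Hence $y\ge1+c'$, with $c'>0$ depending only on $d$ and $\alpha$. Letting $\vartheta'\to\vartheta$ gives $\omega_dC_{p,d}(\alpha)^{d/p}\le\vartheta/(1+c')$ for every $p$.
\end{proof}

\section{The Threshold for Large Exponents}\label{S6}

We now show that the instability of Theorem \ref{Break} locates the threshold asymptotically.

\begin{Theorem}[The sharp threshold]\label{Sharp}
As $p\to\infty$,
\[
\alpha_c(p)\sim\alpha_*(p)\sim\frac{p^{5/2}}{3\sqrt{6\pi}}\Big(\frac34\Big)^{p/2}.
\]
\end{Theorem}

\begin{proof}
Laplace's method gives $\ell\sim4T/p$ and $\kappa\sim\sqrt{\pi/2}\,p^{-3/2}$, which is the second relation. Fix $\eps\in(0,1)$ and let $\alpha=(1-\eps)\alpha_*(p)$. We prove that $E(\nu)\ge\bt|\Omega|$ on every flat torus when $p$ is large. A measure on a square induces one on the square torus with no greater energy. So Lemma \ref{Scale}(i) and Theorem \ref{Break} then complete the proof.

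Constants may depend on $\eps$, and $o(1)$ refers to $p\to\infty$, uniformly in $\Omega$ and $\nu$. We lift to the plane and count cells modulo the periods. Put
\[
\Lambda=\alpha\ell=(1-\eps)\frac a{9\kappa}\asymp p^{3/2},\qquad K=p^3.
\]

\emph{Step 1: Comparison with Voronoi cells.} Discard the particles with $w_i\ge2T$. For the others put $\hat w_i=\min(w_i,K)$. Since $w_i>-\Lambda/(1-\alpha)$, we have $|\hat w_i|\le K$. Let $u=\min\{2T,\min_i(f_i+\hat w_i)\}$. By \eqref{Dual},
\[
E(\nu)\ge\int_\Omega u\,dx+\sum_ig(w_i),
\]
and we may assume that some particle remains. Let $V_i$ be the Voronoi cells of the remaining particles, and let $\gamma_i=\dev(V_i,x_i)$.

Apply \eqref{intu} with all weights equal to zero. Then $G(0)=a\ell$, all radii at level $t$ equal $r_0$, and the power cells are the $V_i$. Using \eqref{DiscStab} for $\tau(\frac14)\le t\le\tau(\frac34)$, we obtain
\[
\sum_i\Big[\int_{V_i}\min(T,f_i)\,dx+a\ell\Big]\ge\bt|\Omega|+Z\sum_i(1+|V_i|)\gamma_i^2.
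\]
Here $Z=c\,(\tau(\frac34)-\tau(\frac14))$ grows exponentially in $p$. Therefore $E(\nu)-\bt|\Omega|\ge\sum_iY_i$, where
\[
Y_i=Z(1+|V_i|)\gamma_i^2+\int_{V_i}\big(u-\min(T,f_i)\big)\,dx+g(w_i)-a\ell.
\]
From the formula for $g$,
\begin{equation}\label{glow}
g(w_i)-a\ell\ge-C\Lambda\log(1+2T/\Lambda)\ge-Cp^{5/2}.
\end{equation}
Also $u\ge\min(T,f_i)-K$ on $V_i$. Thus $Y_i\ge(1+|V_i|)(Z\gamma_i^2-CK)$.

\emph{Step 2: Defects.} Call a cell \emph{good} if $\gamma_i\le p^{-2}$, and \emph{bad} otherwise. Call it \emph{regular} if it and its six neighbours are good. A good cell contains the disc of radius $1-p^{-2}$ about its generator, and the generators of its neighbours lie within distance $3$. So a bad cell has at most $C$ good neighbours. Each bad cell has $Y_i\ge\frac12Zp^{-4}$, and each good cell has $Y_i\ge-CK$. Hence for large $p$
\begin{equation}\label{irreg}
\sum_{i\text{ not regular}}Y_i\ge K\,\#\{i\text{ not regular}\}.
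\end{equation}

\emph{Step 3: Transport across a side.} Let $V_i$ be regular. Its neighbours $x_j$, written $j\sim i$, are the reflections of $x_i$ in its sides. Up to errors $Cp^{-2}$ they form a regular hexagon of circumradius $2$ about $x_i$. Any other generator is at distance at least $2-o(1)$ from these seven points. It is therefore at distance at least $2\sqrt3-o(1)$ from $x_i$, and at least $2$ from $V_i$.

In particular, exactly three cells meet at each vertex of $V_i$, and all three are good. Moreover $f_i+\hat w_i\le2T\le2^p-K$ on $V_i$, so only these seven particles determine $u$ there. Thus, on $V_i$,
\[
u\ge f_i+\hat w_i-\sum_{j\sim i}\big(\hat w_i-\hat w_j-(f_j-f_i)\big)_+.
\]

Let $\rho=1-Cp^{-2}$ be a lower bound for $\frac12|x_i-x_j|$. Use coordinates $(y_1,y_2)$ centred at the midpoint of $x_i$ and $x_j$, with the $y_1$-axis pointing to $x_i$. Convexity of $z\mapsto z^{p/2-1}$ gives, for $y_1>0$,
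\[
f_j-f_i\ge\phi(y):=2p\rho\,y_1(\rho^2+|y|^2)^{p/2-1}.
\]
With $\Phi(\sigma)=\int_{y_1>0}(\sigma-\phi)_+\,dy$ we conclude that
\begin{equation}\label{Yreg}
Y_i\ge Z\gamma_i^2+\hat w_i(|V_i|-a)+\big[g(w_i)-a\ell+a\hat w_i\big]-\sum_{j\sim i}\Phi(\hat w_i-\hat w_j).
\end{equation}
The function $\Phi$ is non-decreasing, and
\begin{equation}\label{Phi}
\Phi(\sigma)\le(1+o(1))\frac\kappa2\sigma_+^2,\qquad \sup_{\sigma\le2K}\Phi'(\sigma)=|\{y_1>0,\ \phi<2K\}|=o(1).
\end{equation}
For the first bound, replace $|y|^2$ by $y_2^2$ in $\phi$, integrate in $y_1$, and use $\rho^p\to1$. For the second, note that on this set $y_1\le Cp^2(\rho^2+|y|^2)^{1-p/2}$. Its area outside any fixed disc about $0$ therefore tends to zero.

\emph{Step 4: Reduction to a quadratic form.} Define $\eta\in(0,1)$ by $(1+\eta)^{-3}=1-\eps/2$. Put $v_i=\min(w_i,\eta\Lambda)$ and $z_i=\hat w_i-v_i\ge0$. For $w\le\eta\Lambda$ and $\alpha\le\frac12$ we have $g''(w)\ge(1-\eps/2)a/\Lambda$. It follows that
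\[
g(w_i)-a\ell+a\hat w_i\ge\Big(1-\frac\eps2\Big)\frac a{2\Lambda}v_i^2+cz_i.
\]
For $w_i\le K$ this is Taylor's formula together with convexity of $g$. For $w_i>K$ it holds because the left-hand side is at least $aK-Cp^{5/2}$, by \eqref{glow}.

Next, $\big||V_i|-a\big|\le C\gamma_i$ and $\hat w_i^2\le2v_i^2+2Kz_i$, so
\[
Z\gamma_i^2+\hat w_i(|V_i|-a)\ge-C\hat w_i^2/Z\ge-o(1)(\kappa v_i^2+z_i).
\]
Finally, \eqref{Phi} gives
\[
\Phi(\hat w_i-\hat w_j)\le\Phi(v_i-v_j+z_i)\le(1+o(1))\frac\kappa2(v_i-v_j)_+^2+o(1)z_i.
\]
Insert these three estimates in \eqref{Yreg} and use $a/\Lambda=9\kappa/(1-\eps)$. For large $p$ and every regular cell we get
\begin{equation}\label{quad}
Y_i\ge\Big(1+\frac\eps4\Big)\frac\kappa2\Big[9v_i^2-\sum_{j\sim i}(v_i-v_j)_+^2\Big].
\end{equation}

At a vertex where three cells $i,j,l$ meet,
\[
(v_i-v_j)^2+(v_j-v_l)^2+(v_l-v_i)^2\le3(v_i^2+v_j^2+v_l^2).
\]
Sum this over all vertices that belong to a regular cell. Each side has two endpoints and each good cell has six vertices, so
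\[
\sum_{i\text{ regular}}\ \sum_{j\sim i}(v_i-v_j)_+^2\le9\sum_{i\text{ good}}v_i^2.
\]
Since $\kappa v_i^2\le C\Lambda$, \eqref{quad} implies
\[
\sum_{i\text{ regular}}Y_i\ge-C\Lambda\,\#\{i\text{ not regular}\}.
\]
As $\Lambda=o(K)$, adding \eqref{irreg} gives $\sum_iY_i\ge0$.
\end{proof}

\section{Conjecture About the Remaining Exponents}\label{S7}

For the planar energy $F_p$ we have proved crystallisation for $p\le24$ and disproved it for $p\ge58$. The proof of Theorem \ref{Main} treats each sublevel set separately, so it ignores the fact that the same centres must serve at every level. The proof of Theorem \ref{Sharp} uses this fact, but only for very large $p$.

We conjecture that there is a single critical exponent for $F_p$, and that it lies close to the solution $p\approx57$ of $\alpha_*(p)=\frac12$. Neither statement is proved here. The conjecture of \cite{BPR} that minimisers of $F_2$ in three dimensions approach a body-centred cubic lattice is also not settled by our results; see \cite{AI,BCR} for recent work on the case $\alpha=0$.

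\end{document}
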